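# A short proof that Birkhoff–James orthogonality determines a smooth norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arambašić, Guterman, Kuzma, Rajić and Zhilina proved that, among smooth Banach spaces, a reflexive space of dimension at least three is determined up to linear or conjugate-linear isometry by Birkhoff–James orthogonality between its lines. We give a proof of about one page. It treats all dimensions together and needs neither reflexivity nor completeness. Beyond basic facts about normed spaces, it quotes only the fundamental theorem of projective geometry. The main difficulty, excluding discontinuous automorphisms of $\mathbb C$, is settled by minimizing $\|\alpha x+y\|/|\alpha|^t$ over the scalar $\alpha$.

## 1. Introduction

Let $X$ be a normed space over $\mathbb F\in\{\mathbb R,\mathbb C\}$. A vector $x$ is *Birkhoff–James orthogonal* to $y$, written $x\perp y$, if
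$$\|x+\lambda y\|\ge\|x\|\qquad\text{for all }\lambda\in\mathbb F.$$
The relation is homogeneous in both variables, so it passes to the set $\mathbb PX$ of lines $[x]=\mathbb Fx$, $x\ne0$. The resulting directed graph is the *di-orthograph* of $X$. The space is *smooth* if every $x\neq0$ has exactly one support functional, that is, exactly one $f_x\in X^*$ with $\|f_x\|=1$ and $f_x(x)=\|x\|$.

**Theorem.** *Let $X$ and $Y$ be smooth normed spaces over $\mathbb F$ with $3\le\dim X\le\infty$. Let $T\colon\mathbb PX\to\mathbb PY$ be a bijection such that*
$$p\perp q\iff Tp\perp Tq\qquad(p,q\in\mathbb PX).$$
*Then there is a linear or conjugate-linear surjective isometry $U\colon X\to Y$ with $T[x]=[Ux]$ for all $x\ne0$. In particular, $\dim X=\dim Y$.*

For Banach spaces with $X$ reflexive, this is the main theorem of Arambašić, Guterman, Kuzma, Rajić and Zhilina [1, Theorem 3.5]. It fails for real planes [1, Example 4.1].

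### Previous results and proofs

Blanco and Turnšek [3, Corollary 3.4] proved the case where $X=Y$ is reflexive and infinite-dimensional. Tanaka [15, Theorem 2.5] proved a version for real smooth Banach spaces without reflexivity. Ilišević and Turnšek [7] treated preservers defined on vectors rather than lines, in smooth spaces that need not be complete. (For [7] I rely on the account in [10] and have not examined its proof.) I claim no priority for weakening the hypotheses.

The proofs in [1] and [15] have three stages:

1. The fundamental theorem of projective geometry lifts $T$ to a map $V$ that is semilinear with respect to a field automorphism $\sigma$.
2. One shows that $\sigma$ is the identity or complex conjugation.
3. The Koldobsky–Blanco–Turnšek theorem [9, 3], which says that linear orthogonality preservers are multiples of isometries, is applied to $V$.

Stage 2 is automatic over $\mathbb R$. For infinite-dimensional complex Banach spaces it can be deduced from a theorem of Kakutani and Mackey on maps preserving closed hyperplanes; see the closing remarks of [15]. That method gives nothing in finite dimensions.

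The argument in [1, Lemmas 3.1, 3.3 and 3.4] covers all dimensions. It uses a mutually orthogonal pair and the continuity of the gradient of the norm to produce a curve in $\mathbb C$ on which $\sigma$ is bounded. Since nothing is known about the shape of this curve, copies of it are assembled into a closed curve $\hat\Gamma$. The Jordan curve theorem and a homotopy argument show that $\hat\Gamma$ separates the plane. A further argument shows that $\hat\Gamma-\hat\Gamma$ has interior points, and this gives the continuity of $\sigma$.

### What is new

The new ingredient is Step 3 below. One minimization shows directly that $|\sigma(t)|\le1$ for every *real* $t\in(0,1)$. This replaces all three of those lemmas. The other steps are short forms of known ideas, proved here in full.

| Task | In [1] | Here |
|---|---|---|
| Equality of dimensions | Proved first, from a theorem on infinite cliques and a dimension lemma | A consequence of the conclusion |
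| $T$ preserves collinearity | An auxiliary map between dual spaces, using reflexivity | A nearest point in a two-dimensional subspace |
| $\sigma$ is continuous | Three lemmas, using plane topology | One minimization over a scalar |
| $V$ is a multiple of an isometry | The Koldobsky–Blanco–Turnšek theorem, quoted | One differentiation |

Section 4 is not needed for the Theorem. It shows that the same minimization removes a hypothesis from a result of Li, Liu and Peralta [11].

**Sources of the ideas.** The nearest-point argument in Step 1 was used by Ilišević and Turnšek for Wigner's theorem [6]. The resulting description of spans appears, in finite dimensions, in [5, Theorem 1.1]. Bounding $\sigma$ through the inequality that defines orthogonality comes from Wójcik [16] and from [1]. The function minimized in Step 3 is suggested by the usual variational proof of Lozanovskii's factorization theorem in finite dimensions, which maximizes a weighted geometric mean of the coordinates over the unit ball (for that theorem see [12, 8]). Comparing the derivatives of two norms, as in Step 4, goes back to [9, 3].

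## 2. Standard facts

In a smooth space put $\varphi_x=f_x/\|x\|$ for $x\neq0$. For all $y$, with $s$ a real variable, we have

$$\varphi_x(x)=1,\qquad |\varphi_x(y)|\le\frac{\|y\|}{\|x\|},\tag{1}$$

$$\frac{d}{ds}\Big|_{s=0}\log\|x+sy\|=\operatorname{Re}\varphi_x(y),\tag{2}$$

$$x\perp y\iff\varphi_x(y)=0.\tag{3}$$

These are textbook facts. We recall their proofs to show that completeness plays no role. Formula (1) is immediate from the definition. For (2), the definition of a support functional gives, for small $s$,
$$s\operatorname{Re}f_x(y)\le\|x+sy\|-\|x\|\le s\operatorname{Re}f_{x+sy}(y).$$
As $s\to0$, every weak\* cluster point of $f_{x+sy}$ is a support functional at $x$, and so equals $f_x$. Since the dual ball is weak\* compact, $f_{x+sy}(y)\to f_x(y)$, and (2) follows.

For (3), if $\varphi_x(y)=0$ then $1=\varphi_x(x+\lambda y)\le\|x+\lambda y\|/\|x\|$ for all $\lambda$. Conversely, if $x\perp y$ then (2) gives $\operatorname{Re}\varphi_x(\lambda y)=0$ for all $\lambda$, so $\varphi_x(y)=0$.

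Like the earlier proofs, we use the following classical, purely algebraic result [2, Chapter III]. An elementary proof is given in [4].

**Fundamental theorem of projective geometry.** *Let $X,Y$ be vector spaces over $\mathbb F$ with $3\le\dim X\le\infty$. Let $T\colon\mathbb PX\to\mathbb PY$ be a bijection such that*
$$r\subseteq p+q\iff Tr\subseteq Tp+Tq\qquad(p,q,r\in\mathbb PX).$$
*Then there are a field automorphism $\sigma$ of $\mathbb F$ and an additive bijection $V\colon X\to Y$ such that $V(\lambda x)=\sigma(\lambda)Vx$ and $T[x]=[Vx]$ for all $\lambda\in\mathbb F$ and $x\neq0$.*

## 3. Proof of the Theorem

**Step 1. $T$ is induced by a semilinear map.** In any smooth space, three lines $p,q,r$ satisfy
$$r\subseteq p+q\iff\text{every line }\ell\text{ with }\ell\perp p\text{ and }\ell\perp q\text{ satisfies }\ell\perp r.$$
The implication $\Rightarrow$ follows from (3). For the converse, suppose that $r=[z]$ with $z\notin p+q$. Let $m$ be a point of the finite-dimensional space $p+q$ nearest to $z$, and put $w=z-m\neq0$. Then $w$ is orthogonal to every vector of $p+q$. Hence $\varphi_w(z)=\varphi_w(w)+\varphi_w(m)=1$. So $\ell=[w]$ is orthogonal to $p$ and $q$ but not to $r$.

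The right-hand condition is preserved by $T$ and $T^{-1}$, so the fundamental theorem provides $\sigma$ and $V$. Since $V$ induces $T$, the relation $x\perp y$ implies $Vx\perp Vy$.

**Step 2. For all $x\ne0$ and all $y$,**
$$\varphi_{Vx}(Vy)=\sigma(\varphi_x(y)).\tag{4}$$
Put $c=\varphi_x(y)$. By (3), $x\perp y-cx$. Therefore $Vx\perp Vy-\sigma(c)Vx$, and (3) gives $\varphi_{Vx}(Vy)=\sigma(c)$.

**Step 3. $\sigma$ is the identity or complex conjugation.** Choose nonzero $x,y\in X$ with $\varphi_x(y)=0$. They are linearly independent, and $x\perp y$. Fix $t\in(0,1)$ and consider the continuous function
$$h(\alpha)=\log\|\alpha x+y\|-t\log|\alpha|,\qquad\alpha\in\mathbb F\setminus\{0\}.$$
It tends to $+\infty$ as $\alpha\to0$ because $t>0$, and as $|\alpha|\to\infty$ because $t<1$. So it attains its minimum at some $\alpha_0$. Put $u=\alpha_0x$ and $z=u+y$.

For each $\lambda\in\mathbb F$, the function
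$$s\mapsto h\big((1+s\lambda)\alpha_0\big)=\log\|z+s\lambda u\|-t\log|1+s\lambda|-t\log|\alpha_0|,$$
defined for small real $s$, has a minimum at $s=0$. Differentiating by (2) gives $\operatorname{Re}\big(\lambda(\varphi_z(u)-t)\big)=0$. As $\lambda$ is arbitrary,
$$\varphi_z(u)=t.$$
Since $u\perp y$, we have $Vu\perp Vy$. Hence (4) and (1) give
$$|\sigma(t)|=|\varphi_{Vz}(Vu)|\le\frac{\|Vu\|}{\|Vu+Vy\|}\le1.$$

The additive function $d(t)=\sigma(t)-t$ on $\mathbb R$ is thus bounded on $(0,1)$. It vanishes on $\mathbb Z$, so it is bounded on $\mathbb R$. Since $d(nt)=n\,d(t)$ for all integers $n$, we get $d=0$. So $\sigma$ fixes $\mathbb R$ pointwise. If $\mathbb F=\mathbb C$, then also $\sigma(i)=\pm i$, because $\sigma(i)^2=-1$.

**Step 4. $V$ is a multiple of an isometry.** By Step 3, $V$ is real-linear and $\operatorname{Re}\sigma(c)=\operatorname{Re}c$ for all $c$. For $x\neq0$ put $g(x)=\log\|Vx\|-\log\|x\|$. By (2) and (4), for every $y$,
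$$\frac{d}{ds}\Big|_{s=0}g(x+sy)=\operatorname{Re}\varphi_{Vx}(Vy)-\operatorname{Re}\varphi_x(y)=0.$$
So $g$ is constant on every segment that avoids $0$. Any two nonzero vectors are joined by at most two such segments, so $g$ equals a constant $\kappa$. Then $U=e^{-\kappa}V$ is a linear or conjugate-linear surjective isometry that induces $T$. It maps bases to bases, so $\dim X=\dim Y$. ∎

## 4. A by-product for arbitrary normed spaces

In real normed spaces, Birkhoff–James orthogonality has the *Thalesian property* stated below. This is due to Sundaresan [14] and Rätz [13]. For complex smooth spaces, [1] proves a partial substitute in which the parameter $r$ ranges over an unspecified curve, and this is why plane topology is needed there. The minimization of Step 3 gives the full property over both fields, even without smoothness.

**Proposition.** *Let $x,y$ be linearly independent vectors in a real or complex normed space, and let $r>0$. Then there is a scalar $\alpha\ne0$ such that $(x+\alpha y)\perp(rx-\alpha y)$.*

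*Proof.* Put $t=r/(1+r)\in(0,1)$. As in Step 3, the function $\|x+\alpha y\|/|\alpha|^t$ attains its minimum at some $\alpha\neq0$. Put $z=x+\alpha y$ and $w=rx-\alpha y$. Comparing $\alpha$ with $b\alpha/a$ gives
$$\|ax+b\alpha y\|\ge|a|^{1-t}|b|^t\|z\|\qquad(a,b\ne0).$$
Fix $\lambda\in\mathbb F$. Since $r(1-t)=t$, we have, as $s\downarrow0$,
$$\|z+s\lambda w\|\ge|1+rs\lambda|^{1-t}\,|1-s\lambda|^t\,\|z\|=\|z\|+O(s^2).$$
By convexity,
$$\|z+\lambda w\|-\|z\|\ge\lim_{s\downarrow0}\frac{\|z+s\lambda w\|-\|z\|}{s}\ge0.\qquad∎$$

Wójcik's argument for real-linearity in real spaces [16] now carries over to complex spaces.

**Corollary.** *Let $X,Y$ be normed spaces over $\mathbb F$ with $\dim X\ge2$. If $A\colon X\to Y$ is additive and $x\perp y$ implies $Ax\perp Ay$, then $A$ is real-linear.*

*Proof.* Let $x\ne0$ and $r>0$. Choose $y\ne0$ in the kernel of a support functional at $x$, and take $\alpha$ from the Proposition. Applying $A$ to the relations $x\perp\alpha y$ and $(x+\alpha y)\perp(rx-\alpha y)$ gives
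$$\|Ax\|\le\|A(x+\alpha y)\|\le\|A((1+r)x)\|.$$
For $t\in(0,1)$, replace $x$ by $tx$ and take $1+r=1/t$. This yields $\|A(tx)\|\le\|Ax\|$. So the additive map $t\mapsto A(tx)-tAx$ is bounded on $(0,1)$ and vanishes on $\mathbb Z$. As in Step 3, it is zero. ∎

For complex spaces, Li, Liu and Peralta proved this under the additional hypothesis that $X$ admits a conjugate-linear isometric involution [11, Proposition 2.2]. The Corollary also shows that [1, Lemma 3.4], on the continuity of $\sigma$, holds without any smoothness assumption.
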